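\documentclass[12pt]{article}
\usepackage{amsmath}

\title{\bf Neutrino Radiative Decay in the Field of a Nucleus\\
to All Orders in $Z\alpha$\\ or\\
How Fast Does the Catalysed Cross-Section Grow?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The transition $\nu_i\to\nu_j\gamma$ ($i\ne j$) of a high-energy neutrino in
the Coulomb field of a nucleus is calculated to all orders in $Z\alpha$. The
charged-lepton masses and the nuclear size are retained, and the field is not
assumed to be locally constant. We obtain all helicity amplitudes and the
photon spectrum up to power corrections. The cross-section grows as $\ln^2E$,
whereas the crossed-field estimate grows as $E$. The coefficient of $\ln^2E$
is an integral of the elastic electron--nucleus cross-section with an
elementary weight. At leading logarithmic accuracy the series in $Z\alpha$
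terminates, and for a uniformly charged sphere the Born result is multiplied
by $1+1.447\,(Z\alpha)^2$.
\end{abstract}

\section{}

Oscillation experiments have established that neutrinos are massive and that
lepton flavours mix. The decay $\nu_i\to\nu_j\gamma$ must therefore exist. In
vacuum it is suppressed by the small neutrino masses and by the cancellation
between the three charged leptons in the loop. An external electromagnetic
field acts on these leptons and can lift both suppressions. The strongest
field met by an accelerator neutrino is that of a nucleus. Gvozdev, Mikheev
and Vassilevskaya [1] proposed the decay in this field as a probe of lepton
mixing.

Two features of the nuclear field make the problem difficult. The field is
strong, with $Z\alpha\simeq0.6$ for lead. It is also concentrated in a region
much shorter than the path of the virtual lepton pair. The existing
calculations allow for one of these features at a time. In this paper we allow
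for both.

\section{}

In [1,2] the loop was calculated exactly in a constant crossed field.
Integrating the local decay rate over the field of a uniformly charged sphere
of radius $R$ gives, for a neutrino of energy $E\sim1$~TeV and
$m_j\ll m_i$~[1],
\begin{equation}
\sigma_{\rm cf}=\frac45\,Z^2\left(\frac{\alpha}{\pi}\right)^3
\frac{G_F^2E}{R}\,|\lambda_\tau|^2,\qquad
\lambda_\ell=K_{i\ell}K^*_{j\ell},
\label{cf}
\end{equation}
where $K$ is the lepton mixing matrix. The exact loop is also known for plane
waves [2,3].

The other approach keeps the shape of the field but only one Coulomb photon.
It goes back to Rosenberg [4]; see also [5]. Kuznetsov and Mikheev [6] found
the general one-photon amplitude. Neglecting mixing and cutting off the recoil
momentum at $q_m$, they obtained the leading logarithm
\begin{equation}
\sigma\simeq\left(\frac{\alpha}{2\pi}\right)^3
\frac{Z^2G_F^2q_m^2}{27\pi}\,\ln^4\frac{2E}{q_m}.
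\label{km}
\end{equation}
We know of no calculation of the higher orders in the actual nuclear field.
Such a calculation is needed to decide whether these orders build up the
linear growth (\ref{cf}).

The crossed-field approximation cannot decide this. The small loop size
$\Delta x\sim(Ee{\cal E})^{-1/3}$ invoked in [1], where ${\cal E}$ is the field
strength, is a transverse size. Along the beam the loop of a light lepton
extends over
\[
E\,\Delta x^2\sim R\,(ER)^{1/3}(Z\alpha)^{-2/3},
\]
which is about $100R$ for $Z=20$ and $E=1$~TeV. A similar failure of the
constant-field approximation at high energy is known for laser pulses [7].

We use instead the eikonal method of high-energy Delbr\"uck scattering [8,9].
The light-front wave functions of a weak current are known from the
colour-dipole model [10], where they have been applied to photon production on
nucleons [11]. The matching of the dipole and light-cone descriptions, used in
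Section~5, also has a counterpart in QCD [12]. What is new here is the
all-order amplitude of the $V-A$ current in the nuclear field, with its
charge-odd and anomalous parts, and the spectrum and cross-section that follow
from it.

As in [1], the nucleus is a static external field and we work to one lepton
loop. The charge distribution is smooth and spherical, of size
$R\gg1/m_\tau$, and $Z\alpha<1$. The potential energy of $\ell^-$ is denoted
by $V$. For $E\ll m_W^2R$ the weak interaction is local:
\begin{equation}
{\cal L}=-\frac{G_F}{\sqrt2}\,j_\mu
\big\langle\bar\ell\gamma^\mu(1-\gamma_5)\ell\big\rangle,\qquad
j_\mu=\bar\nu_j\gamma_\mu(1-\gamma_5)\nu_i .
\end{equation}
Here and below
\[
\langle f\rangle=\sum_{\ell=e,\mu,\tau}\lambda_\ell f_\ell,\qquad
\|f\|^2=\int d^2b\,|\langle f({\bf b})\rangle|^2 .
\]
Since $i\ne j$, we have $\langle1\rangle=0$, and $Z$ exchange does not
contribute. The field supplies the momentum needed for the transition, so
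neutrino masses can be neglected. We write $\bar x=1-x$ for any fraction $x$,
and $\hat a=a_\mu\gamma^\mu$.

We shall show that, to all orders in $Z\alpha$,
\begin{align}
\sigma&=\frac{\alpha G_F^2}{16\pi^5}\,H\ln^2(2ER)+O(\ln E),
\label{main}\\
H&=\int d\sigma_{\rm el}(p)\;p^4\left|\sum_\ell\lambda_\ell
\int_0^1dx\,\ln\big(m_\ell^2+x\bar xp^2\big)\right|^2 ,
\label{H}
\end{align}
where $d\sigma_{\rm el}(p)$ is the high-energy cross-section for elastic
scattering of an electron in the same field with momentum transfer $p$. The
asymptotic regime is $m_\tau^2R\ll E\ll m_W^2R$. For lead the two bounds are
about $10^2$~GeV and $2\cdot10^5$~GeV.

\section{}

Let $q$ be the four-momentum lost by the neutrino, with ${\bf q}$ along the
third axis and $Q^2=-q^2$. The photon has four-momentum $q'$, energy
$\omega=q^0=yE$ and transverse momentum $\boldsymbol\Delta$. The field takes
the longitudinal momentum $\kappa\simeq Q^2/2\omega$.

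Since $qj=0$, the neutrino current can be expanded in the helicity vectors
$e_\pm$ and
\begin{equation}
e_0=\frac qQ+\frac{Q\,n}{nq},\qquad n=(1,0,0,-1).
\label{e0}
\end{equation}
For $Q\ll\omega$ the usual neutrino tensor gives
\[
|j_-|^2=\frac{8Q^2}{y^2},\qquad |j_+|^2=\frac{8Q^2\bar y^2}{y^2},\qquad
|j_0|^2=\frac{16Q^2\bar y}{y^2}.
\]
Consider the source $-e^{-iqx}\bar\ell\,\hat e_h(1-\gamma_5)\ell$. We write the
$S$-matrix element for its conversion into a photon of helicity $h'$ as
\[
-4\pi\omega\,\delta(q^0-q'^0)\int d^2b\;
e^{-i\boldsymbol\Delta\cdot{\bf b}}A_{hh'}({\bf b}).
\]
By axial symmetry, different $h$ do not interfere after integration over
$\boldsymbol\Delta$. The phase space of the final neutrino is
$dy\,dQ^2/16\pi^2$, so
\begin{equation}
\frac{d\sigma}{dy\,dQ^2}=\frac{y\,G_F^2}{32\pi^2}
\sum_{h,h'}|j_h|^2\,\|A_{hh'}\|^2 .
\label{flux}
\end{equation}

We first take $\omega\gg(Q^2+m_\tau^2)R$, so that the pair lives much longer
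than it takes to cross the nucleus. In this limit the field preserves the
transverse positions, momentum fractions and helicities of the two leptons.
It multiplies their wave functions by $e^{\pm i\varphi}$, to all orders in the
field [9], where
\[
\varphi({\bf b})=-\int_{-\infty}^{\infty}dt\;V\big(\sqrt{b^2+t^2}\big).
\]
A distant screening is understood. It adds a constant to $\varphi$, which
cancels below. Let $\ell^-$ carry the momentum fraction $z$, and let ${\bf r}$
be the transverse separation. Then
\begin{align}
A_{hh'}&=\int_0^1\frac{dz}{4\pi}\int d^2r\sum_{s,s'}
\big(\Psi^{\gamma,h'}_{ss'}\big)^*\,\Psi^{h}_{ss'}\,D,
\label{eik}\\
D&=1-\exp\big[i\varphi({\bf b}+\bar z{\bf r})-i\varphi({\bf b}-z{\bf r})\big],
\nonumber\\
\Psi_{ss'}&=\int\frac{d^2k}{(2\pi)^2}\,
\frac{e^{i{\bf k}\cdot{\bf r}}\,W_{ss'}({\bf k})}{k^2+\varepsilon^2},\qquad
W_{ss'}=\sqrt{z\bar z}\;\bar u_s\Gamma v_{s'} .\nonumber
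\end{align}
Here $\Gamma$ is the vertex, $s,s'=\pm$ are the lepton helicities and
$m=m_\ell$. For the weak current $\varepsilon^2=m^2+z\bar zQ^2$, and for the
real photon $\varepsilon=m$.

With $k_\pm=k_x\pm ik_y$, the non-zero photon vertices, in units of $e$, are
\[
W_{h,-h}=\sqrt2\,zk_h,\qquad W_{-h,h}=-\sqrt2\,\bar zk_h,\qquad
W_{hh}=\sqrt2\,m .
\]
The non-zero weak vertices are
\begin{equation}
\begin{array}{lll}
h=-:& W_{-+}=2\sqrt2\,zk_-,& W_{--}=2\sqrt2\,zm,\\[1mm]
h=+:& W_{-+}=-2\sqrt2\,\bar zk_+,& W_{++}=2\sqrt2\,\bar zm,\\[1mm]
h=0:& W_{s,-s}=2Qz\bar z-2s\varepsilon^2/Q,\quad& W_{ss}=2s\,mk_{-s}/Q .
\end{array}
\end{equation}
Up to phase conventions, these are the vertices of [10] for equal masses. The
last line uses (\ref{e0}) and the Ward identities $\hat q\to0$,
$\hat q\gamma_5\to2m\gamma_5$, which give
\[
\Gamma=\frac{Q}{nq}\,\hat n(1-\gamma_5)-\frac{2m}{Q}\gamma_5 .
\]
The vertex $\gamma_5$ alone has $W_{s,-s}=sm$ and $W_{ss}=-sk_{-s}$. The
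relative sign is fixed by its orthogonality to the photon vertex in the spin
sum.

The axial Ward identity also contains the anomaly [13], which is not included
in (\ref{eik}). Its magnitude is
$(e^2/2\pi^2)\,|\boldsymbol{\mathcal E}\cdot\boldsymbol{\mathcal B}|$, with no
corrections of higher order in the external field. Take
$\boldsymbol{\mathcal E}$ from the nucleus and $\boldsymbol{\mathcal B}$ from
the photon. This adds to $A_{0\pm}$ a term of modulus
$e|\varphi'(b)|/(4\sqrt2\pi^2Q)$. Its phase is fixed by the requirement that
it cancel the $2m\gamma_5$ term as $m\to\infty$.

The Fourier transform of $1/(k^2+\varepsilon^2)$ is
${\rm K}_0(\varepsilon r)/2\pi$. Summing over helicities, we find, up to
phases common to all three leptons,
\begin{equation}
\{A_{--},\,A_{++},\,A_{\pm\mp},\,A_{0-},\,A_{0+}\}=
\frac{e}{4\pi^2Q^2}\left\{N,\,N^*,\,M,\,\frac{T}{\sqrt2},\,
\frac{T^*}{\sqrt2}\right\},
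\label{hel}
\end{equation}
with three form factors
\begin{align}
N&=\frac{Q^2}{\pi}\int dz\,d^2r\,
\big[z^2\varepsilon m\,{\rm K}_1(\varepsilon r){\rm K}_1(mr)
+zm^2{\rm K}_0(\varepsilon r){\rm K}_0(mr)\big]D,
\label{N}\\
M&=\frac{Q^2}{\pi}\int dz\,d^2r\;z\bar z\cos2\theta\;
\varepsilon m\,{\rm K}_1(\varepsilon r){\rm K}_1(mr)\,D,
\label{M}\\
T&=\frac{Q}{\pi}\int dz\,d^2r\,\cos\theta\,
\big[(m^2+2z^2\bar zQ^2)\,m\,{\rm K}_0(\varepsilon r){\rm K}_1(mr)
\nonumber\\
&\hspace{38mm}+m^2\varepsilon\,{\rm K}_1(\varepsilon r){\rm K}_0(mr)\big]D
+iQ\varphi'(b).
\label{T}
\end{align}
Here $\theta$ is the angle between ${\bf r}$ and ${\bf b}$. The conjugates in
(\ref{hel}) arise because $D\to D^*$ under $z\leftrightarrow\bar z$,
${\bf r}\to-{\bf r}$. The conjugation does not act on $\lambda_\ell$.

To verify the phase of the last term of (\ref{T}), write the square bracket
there as
\[
-\frac1{r^2}\frac{d}{dr}\big[\varepsilon r{\rm K}_1(\varepsilon r)\,
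mr{\rm K}_1(mr)\big]
+z\bar z(z-\bar z)Q^2m\,{\rm K}_0(\varepsilon r){\rm K}_1(mr).
\]
Now insert the part of $D$ linear in $r$, which is $-ir\varphi'\cos\theta$.
The second term is odd under $z\leftrightarrow\bar z$ and drops out. The first
is a total derivative and contributes exactly $-iQ\varphi'$ to $T$. Thus
{\it the anomaly cancels the part of $D$ linear in $r$, for every $m$ and
$Q$}. In particular, $T\to0$ as $m\to\infty$, as required.

Substituting (\ref{hel}) in (\ref{flux}), we obtain
\begin{equation}
\begin{split}
\frac{d\sigma}{dy\,dQ^2}=\frac{\alpha G_F^2}{16\pi^5\,yQ^2}\Big\{&
\|N\|^2+\|M\|^2+\bar y^2\big(\|N^*\|^2+\|M\|^2\big)\\
&+\bar y\big(\|T\|^2+\|T^*\|^2\big)\Big\}.
\end{split}
\label{dist}
\end{equation}
This distribution is exact in $Z\alpha$ and independent of $E$. The form
factors fall at least as $b^{-2}$, so the screening can be removed.

\section{}

It is convenient to pass to momentum space. For a transverse vector ${\bf p}$
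put
\[
d_0=m^2+xz\bar zQ^2,\qquad c=x\bar xp^2,\qquad d_1=d_0+c .
\]
One Feynman parameter gives
\begin{align}
\int d^2r\,e^{i{\bf p}\cdot{\bf r}}\,{\rm K}_0(\varepsilon r){\rm K}_0(mr)
&=\pi\int_0^1\frac{dx}{d_1},\nonumber\\
\int d^2r\,(1-e^{i{\bf p}\cdot{\bf r}})\,
\varepsilon m\,{\rm K}_1(\varepsilon r){\rm K}_1(mr)
&=\pi\int_0^1dx\left[\ln\frac{d_1}{d_0}+\frac c{d_1}\right],
\label{feyn}\\
\int d^2r\,e^{i{\bf p}\cdot{\bf r}}\,\frac{\bf r}{r}
\begin{Bmatrix}m{\rm K}_0(\varepsilon r){\rm K}_1(mr)\\
\varepsilon{\rm K}_1(\varepsilon r){\rm K}_0(mr)\end{Bmatrix}
&=i\pi{\bf p}\int_0^1\frac{dx}{d_1}
\begin{Bmatrix}x\\ \bar x\end{Bmatrix}.\nonumber
\end{align}
Let $f({\bf p})=\int d^2b\,e^{-i{\bf p}\cdot{\bf b}+i\varphi({\bf b})}$. For
$p\ne0$ this is the eikonal amplitude of elastic scattering, and
$d\sigma_{\rm el}=|f|^2d^2p/(2\pi)^2$. Expanding both exponentials in $D$ in
plane waves, we get
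\begin{align}
N&=\int\frac{d^2p_1d^2p_2}{(2\pi)^4}f({\bf p}_1)f^*({\bf p}_2)\,
e^{i({\bf p}_1-{\bf p}_2)\cdot{\bf b}}
\int_0^1dz\;g(z,\bar z{\bf p}_1+z{\bf p}_2),
\label{Np}\\
g(z,{\bf p})&=Q^2\int_0^1dx\left\{z^2\left[\ln\frac{d_1}{d_0}
+\frac c{d_1}\right]+zm^2\left[\frac1{d_0}-\frac1{d_1}\right]\right\}.
\nonumber
\end{align}

As a check, consider the first order in $\varphi$, where $M=0$. A tilde will
denote the Fourier transform from ${\bf b}$ to $\boldsymbol\Delta$. With
${\bf p}=z\boldsymbol\Delta$ in $c$ and $d_1$, Eq.~(\ref{Np}) becomes
\[
\tilde N=iQ^2\tilde\varphi\int dz\,dx\,(2z-1)
\left[\frac{m^2-c}{d_1}-\ln d_1\right].
\]
Integrate the logarithm by parts in $z$, and use
$m^2-c=d_1-xz\bar zQ^2-2c$. The terms with $Q^2$ in the numerator cancel,
leaving
\begin{equation}
\tilde N=-2iQ^2\Delta^2\tilde\varphi\,I,\qquad
I=\int_0^1dz\int_0^1dx\,
\frac{x\bar xz^3}{m^2+xz\bar zQ^2+x\bar xz^2\Delta^2}.
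\end{equation}
For ${\bf T}=T{\bf b}/b$, the last line of (\ref{feyn}) gives
\[
\tilde{\bf T}=Q\boldsymbol\Delta\,\tilde\varphi
\left[2\int z\,dz\,dx\,\frac{d_0}{d_1}-1\right]
=-2Q\boldsymbol\Delta\,\Delta^2\tilde\varphi\,I .
\]
Now $\Delta^2\tilde\varphi=4\pi Z\alpha F(\Delta)$, where $F$ is the nuclear
form factor. Up to phases, these results are therefore the helicity components
of
\[
\frac{4Z\alpha e}{\pi}\,\frac{G_F}{\sqrt2}\,F(\Delta)\,\langle I\rangle\;
{\bf j}\cdot({\bf q}'\times\boldsymbol\epsilon^*),
\]
with $\boldsymbol\epsilon$ the photon polarization. This is the covariant
triangle amplitude, Eq.~(7) of [6], including its normalization. The Feynman
parameters of [6] are our $xz$ and $\bar z$. The Coulomb pole has cancelled,
as Gell-Mann's theorem [14] requires.

We return to all orders and let $Q\gg\mu=\max(m,1/R)$. Split the $z$ integral
in (\ref{Np}) at $\bar z=\delta$, with $\mu^2/Q^2\ll\delta\ll1$. Throughout,
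we drop terms that vanish as powers of $\delta$ or $\mu^2/\delta Q^2$.

For $\bar z>\delta$, expansion in $c/d_0$ gives $g=p^2z/\bar z$. The factor
$p^2$ acts as $-\nabla_r^2$ on $1-D$ at ${\bf r}=0$, and produces
$(\nabla\varphi)^2+i(z-\bar z)\nabla^2\varphi$. This region therefore
contributes
\[
P\left(\ln\frac1\delta-1\right)-i\nabla^2\varphi ,\qquad
P\equiv-e^{i\varphi}\nabla^2e^{-i\varphi}
=(\nabla\varphi)^2+i\nabla^2\varphi .
\]

For $\bar z<\delta$ we may set $z=1$ and ${\bf p}={\bf p}_2$, and use $d_0$ in
place of $\bar z$ as the integration variable. The Jacobian is $1/xQ^2$. The
curly bracket in $g$ has the primitive
$2c\ln d_1+(d_0-m^2)\ln(d_1/d_0)$, to be taken between $d_0=m^2$ and
$d_0\simeq x\delta Q^2$. Hence
\[
\int_{1-\delta}^1dz\,g=p^2\int_0^1dx\,\bar x
\left[2\ln\frac{x\delta Q^2}{m^2+x\bar xp^2}+1\right]
=p^2\big[\ln(\delta Q^2)-1\big]-\Phi(p^2),
\]
where
\[
\Phi(p^2)=p^2\int_0^1dx\,\ln(m^2+x\bar xp^2).
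\]
A function of $p_2^2$ in (\ref{Np}) is the same function of $-\nabla^2$ acting
on $e^{-i\varphi}$. In the sum of the two regions $\delta$ cancels:
\begin{equation}
N\simeq P\,(\ln Q^2-2)-i\nabla^2\varphi
-e^{i\varphi}\,\Phi(-\nabla^2)\,e^{-i\varphi}.
\label{Nas}
\end{equation}

The other two form factors are simpler. In $M$ the factor $z\bar z$ suppresses
the end points, so $r\sim1/Q$ and
${\rm Re}\,D\simeq\frac12(r\varphi'\cos\theta)^2$. This gives
$M\to\varphi'^2/2$, independently of $m$, and so $\langle M\rangle\to0$. In
$T$ the part of $D$ linear in $r$ cancels against the anomaly, and the
quadratic part is removed by the angular integration. The remainder is
$O(r^3)$ and gives
\begin{equation}
T=O\left(Q\int_0^1\frac{dz}{\varepsilon^2}\right)
=O\left(\frac{\ln Q}{Q}\right).
\label{Tas}
\end{equation}

For $Q\gg m_\tau$ only the last term of (\ref{Nas}) survives the sum over
leptons. Its outer factor $e^{i\varphi}$ is a pure phase and drops out of the
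modulus. Parseval's theorem then gives
\begin{equation}
\lim_{Q\to\infty}\|N\|^2=\lim_{Q\to\infty}\|N^*\|^2
=\int\frac{d^2p}{(2\pi)^2}\,|f({\bf p})|^2\,|\langle\Phi(p^2)\rangle|^2=H,
\label{lim}
\end{equation}
with $H$ defined in (\ref{H}). The unscattered wave does not contribute,
because $\Phi(0)=0$, and the factor $p^4$ removes the Rutherford singularity.

\section{}

By (\ref{lim}), the integral of (\ref{dist}) over $Q^2$ diverges
logarithmically. It is cut off at $\kappa R\sim1$, where the pair no longer
outlives its passage through the nucleus. For $\omega\gg m_\tau^2R$ this region
has $Q\gg m_\tau$. It is the Bjorken limit, $Q\to\infty$ at fixed $\kappa$ and
$\Delta$.

We use the known power counting for virtual Compton scattering in this limit
[15], which holds graph by graph. Only transverse currents contribute at
leading power, and they do so through two regions. In the first the whole loop
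has virtuality of order $Q^2$. At leading power this part does not depend on
$m$, and so it cancels in $\langle\ldots\rangle$. In the second, one line
joining the two vertices carries almost all the energy $\omega$, and the other
line is soft.

Let the fast line be $\ell^-$, and let $\bar n=q'/\omega$. In terms of the
exact propagator $S(x,x')=\langle0|T\ell(x)\bar\ell(x')|0\rangle$ in the
potential $V$, the $S$-matrix element is
\[
e\int d^4x_1d^4x_2\,e^{-iqx_1+iq'x_2}\,
{\rm tr}\big[\hat\epsilon^*S(x_2,x_1)\,\hat e_h(1-\gamma_5)\,S(x_1,x_2)\big].
\]
For the fast line,
\[
S(x_2,x_1)\simeq\frac{\hat{\bar n}}2\,e^{-iq'(x_2-x_1)}
\int_0^\infty d\tau\;\delta^4(x_2-x_1-\tau\bar n)\,
\exp\Big(-i\int_{t_1}^{t_2}V\,dt\Big).
\]
The matrix $\hat\epsilon^*\hat{\bar n}\hat e_h(1-\gamma_5)$ equals
$2\hat{\bar n}(1-\gamma_5)$ for $h=h'=-$, and vanishes for the other
transverse helicities. The remaining term with $\gamma_5$ is odd under
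reflection in the plane containing the ray and the centre of the nucleus, so
it vanishes too. Consequently $N$ in (\ref{hel}) is replaced by
\begin{equation}
B=-4\pi^2\kappa\int\limits_{t_1<t_2}dt_1dt_2\,
\exp\Big(i\kappa t_1-i\int_{t_1}^{t_2}V\,dt\Big)\,
{\rm tr}\big[\hat{\bar n}\,S(x_1,x_2)\big],
\label{B}
\end{equation}
where $x_a=(t_a,{\bf b},t_a)$. For one lepton the trace has a logarithmic
light-cone singularity, which the first region cuts off at the scale $Q$. Its
coefficient does not depend on $m$, so $\langle B\rangle$ is finite. It
depends on $Q$ and $\omega$ only through $\kappa$. By charge conjugation,
$N^*$ is replaced by the function $\bar B$ obtained from $B$ by $V\to-V$.

Let us check that the two descriptions agree where both apply. For
$\kappa R\ll1$ the soft line is itself ultrarelativistic, with some energy
$E_s$, and the field acts only when $t_1<0<t_2$. Then
\begin{multline*}
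{\rm tr}[\hat{\bar n}S]=-\int_0^\infty\frac{dE_s}{2\pi E_s^2}
\int\frac{d^2k\,d^2k'}{(2\pi)^4}\,({\bf k}\cdot{\bf k}'+m^2)\,
e^{i[(k^2+m^2)t_1-(k'^2+m^2)t_2]/2E_s}\\
\times\int d^2r\;e^{i({\bf k}'-{\bf k})\cdot{\bf r}
-i\varphi({\bf b}-{\bf r})} .
\end{multline*}
The time integrals give $-4E_s^2/[(k^2+\varepsilon^2)(k'^2+m^2)]$, with
$\varepsilon^2=m^2+2\kappa E_s$. We subtract the field-free term, which
transfers no momentum, and find
\[
B=\frac1\pi\int_{m^2}d\varepsilon^2\int d^2r\,
\big[\varepsilon m{\rm K}_1(\varepsilon r){\rm K}_1(mr)
+m^2{\rm K}_0(\varepsilon r){\rm K}_0(mr)\big]\,D\big|_{z=1}.
\]
This is the end-point integral evaluated in Section~4. Its upper limit drops
out of $\langle B\rangle$. Hence $\|B\|^2$ and $\|\bar B\|^2$ tend to $H$ as
$\kappa\to0$. They fall off for $\kappa R\gg1$, since the smooth field cannot
supply such a momentum.

We now split the $Q^2$ integral at a point $Q_0^2$ with
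$m_\tau^2\ll Q_0^2\ll\omega/R$. Below it we use (\ref{dist}), and above it
(\ref{B}). The two parts contain $H\ln(Q_0^2R^2)$ and $H\ln(2\omega/Q_0^2R)$,
so $Q_0$ cancels. Up to corrections that vanish as a power of
$m_\tau^2R/\omega$, the photon spectrum is
\begin{equation}
y\frac{d\sigma}{dy}=\frac{\alpha G_F^2}{16\pi^5}
\Big\{(1+\bar y^2)\,H\ln(2\omega R)+C+\bar y^2\,\bar C+\bar y\,C_0\Big\}.
\label{spec}
\end{equation}
The constants do not depend on the energies:
\begin{align}
C&=\int_0^\infty\frac{dQ^2}{Q^2}\big[\|N\|^2+\|M\|^2-H\,\Theta(QR-1)\big]
\nonumber\\
&\qquad+\int_0^\infty\frac{d\kappa}{\kappa}
\big[\|B\|^2-H\,\Theta(1-\kappa R)\big],\\
C_0&=\int_0^\infty\frac{dQ^2}{Q^2}\big[\|T\|^2+\|T^*\|^2\big].\nonumber
\end{align}
Here $\Theta$ is the step function, and $\bar C$ is obtained from $C$ by
$N\to N^*$, $B\to\bar B$. The quantities $H$ and $C_0$ are explicit integrals
of the phase $\varphi$. The $\kappa$ integrals in $C$ and $\bar C$ require the
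Dirac propagator in the nuclear field, and we have not reduced them further.

Photons with $\omega$ of order $m_\tau^2R$ or less contribute an amount that
becomes independent of $E$, because $y^2|j_h|^2$ has a finite limit as
$y\to0$. Integrating (\ref{spec}) over the remaining photons, with
$L=\ln(2ER)$, we find
\begin{equation}
\sigma=\frac{\alpha G_F^2}{16\pi^5}
\Big\{HL^2+\Big(C+\bar C+C_0-\frac32H\Big)L+O(1)\Big\}.
\label{tot}
\end{equation}
This establishes (\ref{main}) and gives the next term as well.

We can also see where the linear growth in (\ref{cf}) comes from. The
crossed-field amplitude of [1] is longitudinal. In the limit taken there it
corresponds to keeping only the anomaly term $T=iQ\varphi'$ for the electron
and the muon, with $T=0$ for the $\tau$. Equation (\ref{dist}) would then give
$\int dQ^2\sim\omega/R$. In the actual field the pair term cancels the anomaly
as soon as $Q\gg1/R$, at every order in $Z\alpha$. Only (\ref{Tas}) remains,
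and the whole longitudinal contribution is the constant $C_0$.

\section{}

At TeV energies $\Lambda=\ln(m_\tau^2R^2)$ is comparable with $L$, so the
lower terms of (\ref{tot}) matter. A simple formula results if we keep the
highest total power of $L$ and $\Lambda$ and count $m_\mu R$ as of order one.

Put $u=\ln(Q^2R^2)$. By (\ref{Nas}), the electron and muon loops are then both
equal to $Pu$. The $\tau$ loop is negligible for $u<\Lambda$ and equals
$P(u-\Lambda)$ for $u>\Lambda$. Since $\lambda_e+\lambda_\mu=-\lambda_\tau$,
\[
\|N\|^2\simeq\|N^*\|^2\simeq|\lambda_\tau|^2\,\Pi\,[\min(u,\Lambda)]^2,
\]
where
\begin{equation}
\Pi=\int d^2b\,\big[(\nabla^2\varphi)^2+(\nabla\varphi)^4\big]
=\int p^4\,d\sigma_{\rm el}(p).
\label{Pi}
\end{equation}
The form factors $M$ and $T$ and the region $\kappa R\sim1$ give fewer
logarithms. Integration over $0<u<\ln(2\omega R)<L$ yields
\begin{equation}
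\sigma\simeq\frac{\alpha G_F^2}{8\pi^5}\,|\lambda_\tau|^2\,\Pi\;\Xi,\qquad
\Xi=\begin{cases}L^4/12,&L<\Lambda,\\[1mm]
\Lambda^2\big(\frac12L^2-\frac23L\Lambda+\frac14\Lambda^2\big),&L>\Lambda.
\end{cases}
\label{LL}
\end{equation}
Since $\varphi$ is proportional to $Z\alpha$, the series in $Z\alpha$
terminates at this accuracy. Exchanges of three or more photons affect only
the lower powers of the logarithms.

To compare with [6], keep the first term of (\ref{Pi}) and take
$F=\Theta(q_m-\Delta)$, so that $\Pi=4\pi(Z\alpha)^2q_m^2$. Replace
$|\lambda_\tau|$ by the total axial coupling of the light fermions in the
diagonal channel, $1+\sum_{f\ne t}T_{3f}Q_f^2=1/3$. The first line of
(\ref{LL}) then reproduces (\ref{km}) with its coefficient.

For a uniformly charged sphere, $\varphi'=-2Z\alpha/b$ for $b>R$, while for
$b<R$
\[
\varphi'=-\frac{2Z\alpha}{b}\Big[1-\Big(1-\frac{b^2}{R^2}\Big)^{3/2}\Big],
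\qquad
\nabla^2\varphi=-\frac{6Z\alpha}{R^2}\sqrt{1-\frac{b^2}{R^2}} .
\]
The integral (\ref{Pi}) remains finite for a sharp edge. It equals
$18\pi(Z\alpha)^2R^{-2}[1+\eta(Z\alpha)^2]$, with
\[
\eta=\frac89\left\{1+\int_0^1\frac{dv}{v^2}\big[1-(1-v)^{3/2}\big]^4\right\}
=\frac89\left(48\ln2-\frac{443}{14}\right)\simeq1.447 .
\]
(The substitution $1-v=w^2$ makes the integrand rational.) In place of
(\ref{cf}) we therefore have
\begin{equation}
\sigma\simeq\frac{9}{4\pi}\,Z^2\left(\frac\alpha\pi\right)^3
\frac{G_F^2}{R^2}\,\big[1+1.447\,(Z\alpha)^2\big]\;
\Xi\;|K_{i\tau}K^*_{j\tau}|^2 .
\label{sphere}
\end{equation}

For a numerical example take lead, with $R=7.1$~fm, at $E=1$~TeV. Then
$L\simeq11.2$, $\Lambda\simeq8.3$ and $\Xi\simeq1.2\cdot10^3$, and the Coulomb
factor is $1.52$. This gives
\[
\sigma\sim5\cdot10^{-42}\,|\lambda_\tau|^2~{\rm cm}^2,\qquad
\sigma_{\rm cf}\simeq1\cdot10^{-40}\,|\lambda_\tau|^2~{\rm cm}^2 .
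\]
The first number is only a leading-logarithm estimate, with relative
corrections of order $1/\Lambda$. The ratio $\sigma/\sigma_{\rm cf}$ decreases
asymptotically as $\ln^2E/E$.

Finally, these are partial cross-sections between mass eigenstates in an
external field. They do not include radiation from the nucleus itself. An
experiment also sums over the final neutrino, including $j=i$. The full
amplitude has the form $\sum_\ell K_{i\ell}K^*_{j\ell}A_\ell+\delta_{ij}A_Z$,
with $A_Z$ due to $Z$ exchange, and is diagonal in flavour. For a flavour beam
that has not yet oscillated, the total photon yield is therefore independent
of the mixing angles. Equations (\ref{N})--(\ref{T}) hold for each lepton
separately, and give the charged-current part of that amplitude to all orders
in the nuclear field.

\end{document}
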